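\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\dollar}{\$}
\newcommand{\val}{\mathtt{val}}
\newcommand{\Lang}{\mathtt{L}}
\newcommand{\weakqAM}{\mathsf{weak}\mbox{-}\mathsf{qAM_{1}(1)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Turing-equivalent automata using a qutrit and one equality test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yakary{\i}lmaz proved that a finite automaton with a fixed-size quantum
register can verify every Turing-recognizable language in a public proof system
with perfect completeness and weak soundness. He also proved that the
alternating version of this automaton recognizes every such language with a
one-way head. In this paper, we give a short, self-contained proof of both
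results. The earlier protocols check a Turing machine computation by a chain of
overlapping comparisons, one per transition. We use a queue machine instead,
whose entire computation is certified by one equation between two strings. The
verifier writes the two sides into two amplitudes and subtracts them, and it
checks nothing else. All operators are rational, the error is arbitrarily
small, and the register has three basis states instead of four.
\end{abstract}

\section{Introduction}

Condon and Lipton \cite{CL89} showed that a probabilistic finite automaton with
\textit{private} coins can verify any Turing-recognizable language, if it may
run forever on the nonmembers. Classical games without hidden information are
much weaker. Public-coin finite-state verifiers stay within $\mathsf{P}$
\cite{Co89,DS92}, and alternating finite automata recognize only regular
languages \cite{CKS81}. Yakary{\i}lmaz \cite{Yak12} added a fixed-size quantum
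register to these two games, calling the new models \textit{qAM} and
\textit{q-alternation}. His main result is that both become Turing-equivalent
in constant space \cite[Theorems 2 and 5]{Yak12}. We give a simpler proof of
this result.

In the original protocol, the prover sends the configurations of a Turing
machine. The verifier compares each one with the successor of the previous one,
while already preparing the next comparison. The later treatments known to us
keep this design. They include the exposition by Yakary{\i}lmaz, Say, and
Demirci \cite{YSD14} and the version for affine automata by Chen and Wu
\cite{CW25}.

Our protocol rests on the observation that a queue is empty exactly when the
string that has left it equals the string that has entered it. The prover names
the first string, the verifier computes the second from it, and the two are
compared once. If they agree, the queue machine halts, whatever the prover has
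sent. So the verifier does not check formats, the initial configuration,
individual transitions, or halting states. Soundness reduces to the fact that a
nonzero integer has square at least $1$.

The ingredients are known, and our contribution is to combine them into this
proof. From \cite{Yak12} we take the encoding of strings as amplitudes, the
comparison by subtraction, the use of restarts, and the passage from qAM to
q-alternation. The string equation goes back to Post \cite{Po46}, and our
$3\times 3$ matrices are of the kind introduced by Paterson \cite{Pa70}.
Appendix \ref{app:review} gives further credits and compares the two proofs.

\section{Preliminaries}

We use the models of \cite{Yak12}. A \textit{superoperator} is a finite list of
rational matrices $E_1,\ldots,E_k$, its \textit{operation elements}, with
$\sum_i E_i^{T}E_i=I$. On a register in the unit state $\psi$, it gives outcome
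$i$ with probability $\|E_i\psi\|^2$, and the new state is then
$E_i\psi/\|E_i\psi\|$. The register can also be reset to its initial state.

A \textit{constant-space qAM verifier} is a two-way finite automaton with a
quantum register of fixed dimension. Its classical control applies
superoperators, branches on their outcomes, and exchanges symbols of a finite
alphabet with a prover. The prover is computationally unbounded and sees the
input and every outcome. A language $\Lang$ is in $\weakqAM$, with error
$\epsilon<\frac12$, if there is such a verifier for which
\begin{enumerate}
  \item some prover makes it accept each $x\in\Lang$ with probability $1$
  (perfect completeness), and
  \item no prover makes it accept any $x\notin\Lang$ with probability more than
  $\epsilon$ (weak soundness).
\end{enumerate}

A \textit{queue machine} $\mathcal{M}$ has a finite state set $S$, an initial
state $s_1$, a finite alphabet $\Gamma$, and a total transition function
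$\delta:S\times\Gamma\to S\times\Gamma^*$. The alphabet contains the input
symbols and a separator $\dollar$. On input $x$, the queue initially holds
$\dollar x\dollar$. In one step from state $s$, the machine removes the symbol
$a$ at the front of the queue, enters $s'$, and appends $z$ at the back, where
$\delta(s,a)=(s',z)$. It halts exactly when the queue is empty.

The universality of queue machines is classical \cite{Po43,Ko97}. We include a
proof of the form we need.

\begin{fact}
\label{fact:queue}
For every Turing-recognizable language $\Lang$, some queue machine halts
exactly on the members of $\Lang$.
\end{fact}
\begin{proof}
Take a deterministic Turing machine $\mathcal{D}$ that halts exactly on the
members of $\Lang$. We may assume that it has one two-way infinite tape, does
not use the symbol $\dollar$, starts on the blank just left of $x$, and moves
its head in every step. The queue machine $\mathcal{M}$ keeps the state and the
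scanned symbol of $\mathcal{D}$ in its control. Its queue holds
$l\dollar r\dollar$, where $l$ and $r$ list the cells to the left and to the
right of the head, nearest first, and all unlisted cells are blank. The initial
queue $\dollar x\dollar$ has this form.

To simulate a step, $\mathcal{M}$ copies the blocks $l\dollar$ and $r\dollar$
from the front to the back, with two changes. The block on the side towards
which the head moves loses its first symbol, and this becomes the scanned
symbol. (If that block is just $\dollar$, it is kept, and the scanned symbol
becomes a blank.) The other block is prefixed with the symbol written by
$\mathcal{D}$.

Each $\dollar$ is appended in the same step in which it is removed, so the
queue is never empty while $\mathcal{D}$ runs. If $\mathcal{D}$ halts, then
$\mathcal{M}$ appends nothing from then on, and its queue empties. Unused
values of $\delta$ are set arbitrarily.
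\end{proof}

The control of $\mathcal{M}$ can also be run without a queue. For any
$y\in\Gamma^*$, start in $s_1$, feed the symbols of $y$ to $\delta$ in order,
and let $F(y)$ be the concatenation of the strings $z$ it returns. If $p$ is a
prefix of $y$, then $F(p)$ is a prefix of $F(y)$.

\section{qAM}

In this section, we prove the main theorem. The two lemmata it uses are proved
right after it.

\begin{theorem}
\label{thm:qAM}
Every Turing-recognizable language $\Lang$ belongs to $\weakqAM$. For every
error bound $\epsilon>0$, a register with three basis states suffices.
\end{theorem}
\begin{proof}
Let $\mathcal{M}$ be the queue machine for $\Lang$ from Fact \ref{fact:queue}.
By Lemma \ref{lem:equation} (see below), $x\in\Lang$ if and only if some
$y\in\Gamma^*$ satisfies
\begin{equation}
\label{eq:main}
  y=\dollar x\dollar\,F(y).
\end{equation}
The verifier will ask for $y$ and test this equation.

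Identify $\Gamma$ with $\{1,\ldots,|\Gamma|\}$, and fix an integer $m>|\Gamma|$
with $\frac{1}{m^2+1}\le\epsilon$. Let $\val(y)$ be the integer whose base-$m$
digits are $y$, with value $0$ for the empty string. No digit is zero, so
$\val$ is injective. For $a\in\Gamma$, define the linear maps
\begin{align*}
  A_a(t,u,v)&=(t,\;mu+at,\;v), &
  C_{\rm acc}(t,u,v)&=(t,\;0,\;0),\\
  B_a(t,u,v)&=(t,\;u,\;mv+at), &
  C_{\rm rej}(t,u,v)&=(m(u-v),\;0,\;0).
\end{align*}
On a vector $(1,u,v)$, the map $A_a$ appends the digit $a$ to $u$, and $B_a$
appends it to $v$. Put $d=2m$. By Lemma \ref{lem:operators} (see below), there
are superoperators
\[
  \mathcal{A}_a=\left\{\tfrac1d A_a,\ldots\right\},\qquad
  \mathcal{B}_a=\left\{\tfrac1d B_a,\ldots\right\},\qquad
  \mathcal{C}=\left\{\tfrac1d C_{\rm acc},\tfrac1d C_{\rm rej},\ldots\right\}.
\]
We call the displayed elements and their outcomes \textit{main}, and the others
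\textit{auxiliary}.

The verifier works in rounds. On any auxiliary outcome, it abandons the round,
rewinds its input head, and starts a new round. A round has three steps.
\begin{enumerate}
  \item Reset the register to $(1,0,0)$ and set $s=s_1$. Scanning the input,
  apply $\mathcal{B}_b$ for each symbol $b$ of $\dollar x\dollar$ in order.
  \item Ask the prover for a symbol $a$. If $a\notin\Gamma$, go to Step 3.
  Otherwise let $\delta(s,a)=(s',z)$. Apply $\mathcal{A}_a$, apply
  $\mathcal{B}_b$ for each symbol $b$ of $z$ in order, set $s=s'$, and repeat
  Step 2.
  \item Apply $\mathcal{C}$. Accept on the outcome of $C_{\rm acc}$, and reject
  on the outcome of $C_{\rm rej}$.
\end{enumerate}
Since $\delta$ is a finite table, the verifier needs only finitely many
classical states.

Suppose that a round reaches Step 3, and that the prover has sent
$y\in\Gamma^*$ in this round. All outcomes in the round were main ones, so the
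state of the register is a nonzero multiple of
\[
  \bigl(1,\;\val(y),\;\val(\dollar x\dollar\,F(y))\bigr).
\]
Hence the probabilities of accepting and rejecting in this step satisfy
\begin{equation}
\label{eq:ratio}
  p_{\rm acc}>0
  \quad\mbox{and}\quad
  p_{\rm rej}
  =m^2\bigl(\val(y)-\val(\dollar x\dollar\,F(y))\bigr)^2\,p_{\rm acc}.
\end{equation}

If $x\in\Lang$, the prover fixes a solution $y$ of (\ref{eq:main}). In every
round it sends $y$, followed by a symbol outside $\Gamma$. By (\ref{eq:ratio}),
the verifier never rejects. The rounds have bounded length, and each one, once
started, accepts with the same positive probability. So $x$ is accepted with
probability $1$.

If $x\notin\Lang$, fix any prover. No $y$ solves (\ref{eq:main}), so the
difference in (\ref{eq:ratio}) is always a nonzero integer. Thus
$p_{\rm rej}\ge m^2p_{\rm acc}$ after every finite history of the interaction
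that ends on entering Step 3. Multiply this inequality by the probability of
the history, and sum over all such histories. Decisions are made only in Step 3
and they end the computation, so we obtain
$\Pr[\mbox{reject}]\ge m^2\Pr[\mbox{accept}]$. These two probabilities add up
to at most $1$, and therefore
$\Pr[\mbox{accept}]\le\frac{1}{m^2+1}\le\epsilon$.
\end{proof}

We now prove the lemmata. The first one explains why one test is enough.

\begin{lemma}
\label{lem:equation}
A queue machine halts on $x$ if and only if (\ref{eq:main}) has a solution
$y\in\Gamma^*$.
\end{lemma}
\begin{proof}
At any moment of the computation on $x$, let $p$ be the string removed so far
and $w$ the content of the queue. Then $pw$ is everything that has entered the
queue, that is,
\[
  pw=\dollar x\dollar\,F(p).
\]
If the machine halts, then at that moment $w$ is empty and $p$ is a solution.

Conversely, let $y$ be a solution. We claim that $p$ is always a prefix of $y$.
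This holds at the start, when $p$ is empty. If it holds before a step, then
$pw=\dollar x\dollar\,F(p)$ is a prefix of $\dollar x\dollar\,F(y)=y$. The step
extends $p$ by the first symbol of $w$, so the claim still holds after it.
Hence the machine makes at most $|y|$ steps.
\end{proof}

\begin{lemma}
\label{lem:operators}
Let $1\le a<m$ be integers and $d=2m$. Each of the lists $\{\frac1d A_a\}$,
$\{\frac1d B_a\}$, and $\{\frac1d C_{\rm acc},\frac1d C_{\rm rej}\}$ can be
extended to a superoperator by rational $3\times3$ matrices.
\end{lemma}
\begin{proof}
For $\psi=(t,u,v)\in\mathbb{R}^3$, one extra square cancels the cross term:
\begin{align*}
  \|A_a\psi\|^2+(au-mt)^2
    &=(1+a^2+m^2)\,t^2+(a^2+m^2)\,u^2+v^2,\\
  \|C_{\rm acc}\psi\|^2+\|C_{\rm rej}\psi\|^2+(mu+mv)^2
    &=t^2+2m^2u^2+2m^2v^2.
\end{align*}
For $B_a$, exchange $u$ and $v$ in the first line. The coefficients on the
right are integers below $d^2$. So, by adding copies of $t^2$, $u^2$, and
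$v^2$, we can bring each sum to $d^2\|\psi\|^2$. Every added square, including
the extra one, is $\ell(\psi)^2$ for an integer linear form $\ell$. It
therefore equals $\|E\psi\|^2$ for the integer matrix
$E:\psi\mapsto(\ell(\psi),0,0)$. These matrices, together with the given ones,
satisfy $\sum E^TE=d^2I$, because a symmetric matrix is determined by its
quadratic form. It remains to divide all of them by $d$.
\end{proof}

\section{q-Alternation}

A \textit{one-way q-alternating finite automaton} (q-1AFA) \cite{Yak12} has a
finite control, a fixed-size quantum register, and an input head that never
moves left. An existential state chooses a classical transition and leaves the
register unchanged. A universal state applies a superoperator and has one
branch for each outcome of \textit{nonzero} probability. The input is accepted
if some strategy for the existential choices gives a finite tree all of whose
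leaves accept. As in \cite{Yak12}, one round of the qAM protocol gives such an
automaton.

\begin{theorem}
\label{thm:q1AFA}
For every Turing-recognizable language $\Lang$, some q-1AFA whose register has
three basis states recognizes $\Lang$.
\end{theorem}
\begin{proof}
The automaton runs Steps 1--3 once. It chooses the prover's symbols
existentially, and it accepts on every auxiliary outcome instead of restarting.
It reads the input only in Step 1, from left to right.

If $x\in\Lang$, let it choose a solution of (\ref{eq:main}) and then go to
Step 3. The resulting tree is finite. The rejecting outcome has probability
zero by (\ref{eq:ratio}), so every leaf accepts.

If $x\notin\Lang$, fix any strategy and follow the main outcomes in Steps 1
and 2. They all have nonzero probability, since the first amplitude stays
nonzero. This path is either infinite or reaches Step 3, where $p_{\rm rej}>0$
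by (\ref{eq:ratio}). So the tree is infinite or has a rejecting leaf.
\end{proof}

\begin{corollary}
Both $\weakqAM$ and the class of languages recognized by q-1AFAs are equal to
the class of Turing-recognizable languages.
\end{corollary}
\begin{proof}
Theorems \ref{thm:qAM} and \ref{thm:q1AFA} give one direction. For the other,
note that the probability of any finite history is a computable rational
number. For a q-1AFA, a Turing machine can therefore search for a finite
accepting tree. For a qAM verifier, it can search for a number $n$ and a prover
strategy for the first $n$ steps under which the input is accepted within $n$
steps with probability more than $\frac12$. Each search succeeds exactly on the
members.
\end{proof}

\appendix

\section{A review of previous protocols and techniques}
\label{app:review}

Nothing in this appendix is needed for the proofs.

The verifier of \cite{Yak12} receives configurations $c_1,c_2,\ldots$ and
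checks classically that they are well formed and that $c_1$ is the initial one.
It computes the successor $\mathtt{next}(c_i)$ with a buffer. After reading
$c_i$, its register holds a multiple of
\[
  \bigl(1,\;\val(\mathtt{next}(c_{i-1})),\;\val(c_i),\;
  \val(\mathtt{next}(c_i))\bigr).
\]
It must then compare the two middle amplitudes while saving the last one for
the next comparison. Its operators depend on whether $c_i$ is the first
configuration, on which of three possible lengths the successor has, and on
whether the successor is halting. Soundness is proved by locating a faulty
transition and weighing the rejection there against a later acceptance. For the
auxiliary elements, the reader is referred to earlier papers.

Of this machinery, only the classical computation of a successor remains in our
proof, as the copying pass in Fact \ref{fact:queue}. That pass has to be
correct only on the true computation, because Lemma \ref{lem:equation} holds
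for every transition function and every string $y$. The quantum part is then no
more involved than the three-state example for $\mathtt{SUBSET\mbox{-}SUM}$ in
\cite[Appendix C]{Yak12}, which also ends each round with a single test.

Equation (\ref{eq:main}) is a deterministic form of the equation by which Post
\cite{Po46} passed from normal systems to the correspondence problem.
Engelfriet and Rozenberg \cite{ER80} represented the Turing-recognizable
languages by fixed points of finite transducers. Comparing all writes with all
reads at the end of a computation is also the idea of off-line memory checking
\cite{BEGKN94}.

The correspondence problem has been used in quantum computation before, in
particular by Blondel, Jeandel, Koiran, and Portier \cite{BJKP05} for emptiness
problems of quantum automata. For the emptiness problem of universal and
alternating quantum automata, see \cite{DHRSY19}. Closest to our operators is
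the work of Eisert, M\"uller, and Gogolin \cite{EMG12}. They turn Paterson's
matrices \cite{Pa70} into a rational measurement in dimension $15$ by
cancelling cross terms and padding the diagonal. Lemma \ref{lem:operators} is a
variant of their completion. A related undecidability result for quantum
decision processes is given in \cite{BBA14}. These works concern decision
problems whose instances are the operators themselves, whereas Theorem
\ref{thm:qAM} gives one fixed verifier with bounded error on all inputs.

\end{document}
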